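# Feature Grouping for Sequential Quantum Data Encoding with Near-Bayes Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

A sequential encoding is constructed for the noisy $4\times4$ Bars and Stripes benchmark, and its test performance is bounded analytically. Pixels are grouped from training data, and each is encoded once in a four-qubit circuit of 24 operations. With 800 training examples, min-max scaling, and clipping, the expected balanced accuracy is proved to be at least 93.5%, the binary cross-entropy (BCE) at most 0.153, and the area under the ROC curve (AUC) at least 0.980. The confirmation means reported for block search, with the same register and a cap of 32 operations, are 83.81%, 0.369, and 0.908. No classifier can exceed 93.75% population accuracy on this benchmark. The construction is specific to the benchmark, and no simulations are used.

## 1 Introduction

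A small quantum register can process many features when they are uploaded in sequence [1]. In Q-FLAIR, such an encoding is grown one gate at a time [2]. Botelho et al. [3] insert one two-operation block per feature. Their RAW variant raised mean balanced accuracy on noisy Bars and Stripes [4] from 78.28% to 83.81%, with four qubits and at most 32 operations. A learned insertion policy has since been evaluated on other synthetic tasks [5]. We know of no better results than those of [3] for this benchmark and budget, and of no proved guarantee.

Here, features are selected in groups, and the resulting circuit is shown to be within 0.25 percentage points of the best possible accuracy. Several ingredients are known. Consecutive rotations about one axis add their inputs, which was treated as a source of information loss in [6]. Walsh–Hadamard combinations of angles occur in uniformly controlled rotations [7], and weighted sums of amplitudes occur in linear combinations of unitaries [8]. The score is a variant of the row-effect statistic from the analysis of variance. The contributions are a circuit that computes this score within the budget and a finite-sample guarantee for the complete procedure.

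## 2 Circuit construction by feature group

### 2.1 Group screening

Let $z\in\mathbb R^{16}$ be a raw image with label $y\in\{0,1\}$. Pixel positions are not supplied. For each class, a graph on the pixels is formed: $j$ and $k$ are joined when $z_jz_k>0$ in more than three quarters of the training images of that class.

Screening succeeds if each graph consists of four disjoint cliques of size four, and each clique of one graph meets each clique of the other exactly once. The class-0 cliques are called rows and the class-1 cliques columns, in arbitrary order. If screening fails, the constant prediction $1/2$ is returned.

### 2.2 Encoding blocks

Let $m_j$ and $M_j$ be the training minimum and maximum used to scale pixel $j$. They may be computed per pixel or shared by all pixels, and both cases are covered. The circuit receives

$$x_j=\pi\,\frac{\tilde z_j-m_j}{M_j-m_j}\in[0,\pi],$$

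where $\tilde z_j$ is $z_j$ clipped to $[m_j,M_j]$. Write $R_G(\theta)=e^{-i\theta G/2}$. Four pixels with signs $e_j=\pm1$ are loaded on a generator $G$ by five operations:

$$R_G\Big(\tfrac18\sum_j e_jm_j\Big)\prod_jR_G(w_jx_j)=R_G\Big(\tfrac18\sum_je_j\tilde z_j\Big),\qquad w_j=\frac{e_j(M_j-m_j)}{8\pi}.\tag{1}$$

Let $S_r$ be the sum of $\tilde z_j$ over row $r$. The four rows are loaded on

$$G_1=X_0X_1,\quad G_2=-Y_0Y_1,\quad G_3=X_2X_3,\quad G_4=-Y_2Y_3,$$

with the minus signs absorbed into the weights. The circuit is

$$U(x)=V(A')^\dagger\prod_{r=1}^4R_{G_r}(S_r/8)\;V(A),\qquad V(A)=R_{X_1X_2}(A+\tfrac\pi4)\,R_{X_3X_0}(A-\tfrac\pi4),\tag{2}$$

where $A+A'=\arccos(-1/3)$ and $A-A'=\arccos(2/3)$. It contains 16 data rotations and eight constant rotations. All are $R_{XX}$ or $R_{YY}$ gates between neighbors on a ring. These gates, this connectivity, and a constant input channel were available to the Q-FLAIR reference in [3].

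### 2.3 Readout and inference

The readout is $P_0(x)=|\langle0000|U(x)|0000\rangle|^2$, as in [2, 3]. Let $H_0,\dots,H_3$ be the four values of

$$\tfrac12(S_1+bS_2+\ell S_3+b\ell S_4),\qquad b,\ell\in\{\pm1\},$$

with $H_0$ corresponding to $b=\ell=1$. Define

$$h(u)=128\big(1-\cos\tfrac u8\big)\le u^2,\qquad W=\tfrac13h(H_0)+h(H_1)+h(H_2)+h(H_3).$$

**Lemma 1.** *The circuit amplitude is*

$$\langle0000|U(x)|0000\rangle=\tfrac1{12}\cos\tfrac{H_0}8+\tfrac14\sum_{k=1}^3\cos\tfrac{H_k}8=\tfrac56-\tfrac W{512}.$$

*Proof.* Put $\Lambda=X_0X_1X_2X_3$, $J=X_1X_2$, and $g_\ell=(|0000\rangle+\ell|1111\rangle)/\sqrt2$. Then $|0000\rangle=(g_++g_-)/\sqrt2$ and $\Lambda g_\ell=\ell g_\ell$. Since $X_3X_0=J\Lambda$,

$$V(A)g_\ell=\cos A_\ell\,g_\ell-i\sin A_\ell\,Jg_\ell,\qquad A_+=A,\quad A_-=\pi/4.$$

The vectors $g_\ell$ and $Jg_\ell$ lie in the joint eigenspaces $\Lambda=\ell$, $Z_0Z_1=Z_2Z_3=b$, with $b=1$ and $b=-1$, respectively. Every $G_r$ preserves these four orthogonal spaces, and on them $(G_1,G_2,G_3,G_4)=(1,b,\ell,b\ell)\,G_1$. The middle factor of (2) therefore acts as $e^{-iH_kG_1/8}$, where $k$ corresponds to $(b,\ell)$.

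The expectation of $G_1$ vanishes in $g_\ell$ and in $Jg_\ell$, so each space contributes a multiple of $\cos(H_k/8)$. For $\ell=1$, the coefficients are $\frac12\cos A\cos A'=\frac1{12}$ and $\frac12\sin A\sin A'=\frac14$. For $\ell=-1$, both are $\frac14$. ∎

Set $\tau=(5/6-23/512)^2$. Class 1 is predicted when $P_0\ge\tau$. Its probability is reported as $(1+e^{-\lambda})^{-1}$, where

$$\lambda=\frac{64}{\sqrt\tau}(P_0-\tau)=\frac{23-W}4+\frac{(W-23)^2}{4096\sqrt\tau},\qquad 4096\sqrt\tau=\frac{9688}3.\tag{3}$$

This is the logistic readout $\lambda=a(2P_0-1)+b_0$ of [3], with fixed constants $a\approx40.6$ and $b_0\approx-9.87$.

## 3 Evaluation protocol

### 3.1 Data and metrics

The generator of [4] is used. The two labels are equally likely. Four independent fair signs fill the rows of a clean image $s\in\{\pm1\}^{16}$ when $y=0$, and its columns when $y=1$. Exchanging the labels only transposes the grid. The observed image is $z=s+\xi/2$, with $\xi\sim\mathcal N(0,I_{16})$.

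The training set contains 800 images, independent given their labels, with at least 300 in each class. Stratified splits are therefore covered. Balanced accuracy (BA), BCE in natural logarithms, and AUC are evaluated on the generating law. Their expectations over training sets are the quantities estimated by mean test results over independent datasets. The standard normal upper tail is denoted by $\bar\Phi$.

### 3.2 Limits for arbitrary classifiers

A clean image is called *flat* if all its pixels agree. Such images are known to be ambiguous [9]. They have probability $1/8$ in each class, and conditional on flatness the observation is independent of the label. On flat images, every classifier thus has error $1/2$, BCE at least $\log2$, and AUC $1/2$. Hence every classifier, classical or quantum, satisfies

$$\mathrm{BA}\le\tfrac{15}{16},\qquad \mathrm{BCE}\ge\tfrac18\log2,\qquad \mathrm{AUC}\le\tfrac{127}{128}.\tag{4}$$

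### 3.3 Control of screening and clipping

Let $\mathcal E$ be the event that screening returns the true rows and columns and that $-m_j,M_j\in[1,6]$ for all $j$. On $\mathcal E$, all data weights lie in $[-1,1]$ and all constant angles in $[-\pi,\pi]$.

**Lemma 2.** $\Pr(\mathcal E^c)<10^{-8}$.

*Proof.* Two pixels sharing a latent sign agree in sign with probability $(1-\bar\Phi(2))^2+\bar\Phi(2)^2>0.95$. Other pairs agree with probability $1/2$. By Hoeffding's inequality [10], each of the 240 edge decisions is wrong with probability at most $e^{-2\cdot300\cdot0.2^2}=e^{-24}$. The range condition fails with probability at most $32(3/4)^{800}+25600\,\bar\Phi(10)$. The total is below $10^{-8}$. ∎

Clipping makes the test noise non-Gaussian. The next lemma transfers Gaussian bounds to clipped images.

**Lemma 3.** *Fix a training set in $\mathcal E$ and a clean test image $s$. Let $p_j$ be the probability that pixel $j$ is clipped, and put $K_s=\prod_j(1+p_j)^2$. If $g\ge0$ has convex sublevel sets, then*

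$$\mathbb E_\xi\, g(\tilde z)\le K_s\,\mathbb E_\xi\, g(z).$$

*Over training sets, $\mathbb E[p_j\mathbf 1_{\mathcal E}]\le0.0026$, and $\mathbb E[K_s^k\mathbf 1_{\mathcal E}]$ is at most $1.09$, $1.2$, and $5.1$ for $k=1$, $2$, and $10$, respectively.*

*Proof.* By integration over levels, it suffices to bound $\Pr(\tilde z\notin C)$ for a convex set $C$. For a set $I$ of pixels, let $z^I$ be $z$ with $z_j$ replaced by $s_j$ for $j\in I$. Since $s_j\in[m_j,M_j]$, each $\tilde z_j$ lies between $s_j$ and $z_j$. Thus $\tilde z$ is a convex combination of the points $z^I$ for which all pixels of $I$ are clipped. If $\tilde z\notin C$, one of these points is outside $C$.

The event that all of $I$ is clipped has probability $\prod_{j\in I}p_j$ and is independent of $z^I$. Moreover, $z^I$ is the midpoint of $z$ and the equally distributed image obtained by negating the noise on $I$. Hence $\Pr(z^I\notin C)\le2\Pr(z\notin C)$. Summing over $I$, with $z^\emptyset=z$, gives the factor $2\prod_j(1+p_j)-1\le K_s$.

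For the moments, note that a pixel has the same distribution function $F$ in both classes. If $s_j=1$, then $p_j\le2B_j+\bar\Phi(4)$ on $\mathcal E$, where $B_j=1-F(M_j)$. The case $s_j=-1$ is symmetric. With per-pixel scaling, $B_j$ is the minimum of 800 independent uniform variables, and shared scaling can only reduce it. Therefore $\mathbb EB_j^r\le r!/801^r$. This gives the bound on $p_j$, and also $\mathbb Ee^{tB_j}\le(1-t/801)^{-1}$ for $0\le t<801$. Applying $1+p_j\le e^{p_j}$ and Hölder's inequality over the 16 pixels yields

$$\mathbb E[K_s^k\mathbf 1_{\mathcal E}]\le\frac{e^{32k\bar\Phi(4)}}{1-64k/801}.$$

The stated values follow from $\bar\Phi(4)<3.2\times10^{-5}$. ∎

## 4 Results

### 4.1 Guarantee for the complete procedure

**Theorem 1.** *Under the protocol of Section 3.1, the procedure of Section 2 satisfies*

$$\mathbb E\,\mathrm{BA}\ge0.935,\qquad \mathbb E\,\mathrm{BCE}\le0.153,\qquad \mathbb E\,\mathrm{AUC}\ge0.980.$$

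*In addition, $\mathrm{BA}>0.93$ with probability at least $0.9999$ over the training set.*

Table 1 compares these bounds with [3]. Relative to the RAW confirmation means, accuracy is higher by at least 9.69 percentage points, BCE is lower by at least 58%, and AUC is higher by at least 7.9%.

| Method | Basis | BA | BCE | AUC |
|---|---|---:|---:|---:|
| Calibrated Q-FLAIR [3] | Confirmation mean | 78.28% | 0.43861 | 0.84230 |
| RAW [3] | Confirmation mean | 83.81% | 0.36916 | 0.90791 |
| RAW [3] | Initial mean | 85.91% | 0.35575 | 0.91482 |
| RAW [3] | Released partition | 86.26% | 0.36306 | 0.90981 |
| Circuit (2) | Proved expectation | **≥ 93.5%** | **≤ 0.153** | **≥ 0.980** |
| Any classifier | Limit (4) | ≤ 93.75% | ≥ 0.0866 | ≤ 0.9922 |

*Table 1: Published test results and proved bounds for noise standard deviation 0.5.*

### 4.2 Score distributions

Fix a training set in $\mathcal E$ and a clean test image. Without clipping, the row sums are independent Gaussians of variance one. The map $S\mapsto H$ is orthogonal, so the same holds for $H_0,\dots,H_3$. Their means are given in Table 2, where subscripts indicate how the four latent signs are split.

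| Type | Class | Probability within class | Mean of $H$, up to signs |
|---|---|---:|---|
| $\mathsf C_{22}$ | 1 | 3/8 | $(0,0,0,0)$ |
| $\mathsf C_{31}$ | 1 | 1/2 | $(4,0,0,0)$ |
| Flat | Both | 1/8 | $(8,0,0,0)$ |
| $\mathsf R_{31}$ | 0 | 1/2 | $(4,4,4,4)$ |
| $\mathsf R_{22}$ | 0 | 3/8 | $(0,8,0,0)$, up to permuting $H_1,H_2,H_3$ |

*Table 2: Clean image types.*

The weight $1/3$ in $W$ places flat images between the column types and the row types, close to the threshold $W=23$.

Let $\mathcal T=\{\|\xi\|\le8.5\}$. The chi-square Chernoff bound gives $\Pr(\mathcal T^c)\le(72.25/16)^8e^{8-36.125}<2\times10^{-7}$. Clipping shrinks every noise coordinate, so on $\mathcal T$ the clipped vector $H$ is within distance 8.5 of its clean value. In particular, $W\le\|H\|^2\le16.5^2$. In this range, $P_0$ and $\lambda$ are strictly decreasing in $W$.

**Upper bounds on $W$.** Always $W\le T:=H_0^2/3+H_1^2+H_2^2+H_3^2$, and $T$ is convex in the pixels. For $N\sim\mathcal N(\nu,v)$ and $2tv<1$,

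$$\mathbb Ee^{tN^2}=(1-2tv)^{-1/2}\exp\frac{t\nu^2}{1-2tv}.\tag{5}$$

The $\chi_3^2$ density $\sqrt{u/(2\pi)}\,e^{-u/2}$ is at most $\sqrt{5/(2\pi e)}\,e^{-0.4u}$. Integration gives $\Pr(\chi_3^2\ge u)\le1.353\,e^{-0.4u}$, which also holds for $u<0$. Since a probability is at most its square root, $\sqrt{1.353}\,e^{-0.2u}$ is a valid bound as well. Conditioning on $H_0$ and applying (5) gives, without clipping,

$$\Pr(T\ge t)\le\begin{cases}1.353\sqrt{15/11}\;e^{-0.4t}\le1.6\,e^{-0.4t}&(\mathsf C_{22}),\\ 1.353\sqrt{15/11}\;e^{32/11}e^{-0.4t}\le29\,e^{-0.4t}&(\mathsf C_{31}),\\ \sqrt{1.353\cdot15/13}\;e^{64/13}e^{-0.2t}\le172\,e^{-0.2t}&(\text{flat}).\end{cases}\tag{6}$$

**Lower bounds on $W$.** Since $h$ is even, the means of the $H_k$ may be taken nonnegative. On $\mathcal T$,

$$W\ge c\,h(N),\qquad |N|<8\pi,\tag{7}$$

for the constant $c$ and the linear form $N$ in Table 3. For flat images and $\mathsf R_{22}$, the other terms of $W$ are dropped. For $\mathsf R_{31}$, Jensen's inequality applies because $|H_k|\le12.5$ and $h$ is convex on $[-4\pi,4\pi]$.

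Let $\nu$ and $v$ be the mean and variance of $N$ without clipping. On $(0,8\pi]$, $h(u)$ increases and $h(u)/u^2$ decreases. For the tabulated value $\omega\le c\,h(\nu)$, (7) therefore implies

$$\min(W,59)\ge\underline W:=\omega\min\{\max(N,0)/\nu,\,1\}^2.\tag{8}$$

The function $e^{-\kappa\underline W}$ is monotone in a linear form, so Lemma 3 applies to it. Without clipping, and for $0<\kappa\le0.4$,

$$\mathbb Ee^{-\kappa\underline W}\le L(\kappa):=d^{-1/2}e^{-\kappa\omega/d}+e^{-\kappa\omega},\qquad d=1+2\kappa\omega v/\nu^2.\tag{9}$$

Indeed, (5) bounds the contribution of $0\le N\le\nu$ by the first term. The range $N>\nu$ contributes $\frac12e^{-\kappa\omega}$, and $N<0$ contributes at most $\bar\Phi(7.5)<\frac12e^{-\kappa\omega}$.

| Type | $N$ | $c$ | $(\nu,v)$ | $\omega$ | $L(0.2)$ | $L(0.245)$ | $L(0.4)$ |
|---|---|---|---|---|---|---|---|
| Flat | $H_0$ | $1/3$ | $(8,1)$ | 19.6 | – | – | $2.05\times10^{-3}$ |
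| $\mathsf R_{31}$ | $0.1H_0+0.3(H_1+H_2+H_3)$ | $10/3$ | $(4,0.28)$ | 52.2 | $4.4\times10^{-4}$ | $1.25\times10^{-4}$ | $5\times10^{-6}$ |
| $\mathsf R_{22}$ | $H_1$ | $1$ | $(8,1)$ | 58.8 | $1.7\times10^{-4}$ | $4.1\times10^{-5}$ | $10^{-6}$ |

*Table 3: Constants in (7)–(9). Values of $L$ are rounded upward.*

### 4.3 Proof of Theorem 1

By (3), $|\lambda|<51$ for every input. The events $\mathcal E^c$ and $\mathcal T^c$ therefore contribute less than $10^{-6}$ to the expected classification and ranking errors, and less than $2\times10^{-5}$ to the expected BCE. These amounts are added below.

**Balanced accuracy.** Flat images contribute exactly $1/16$ to the error. A column image is misclassified only if $T>23$. By (6), the unclipped probabilities of this event are at most $0.00017$ for $\mathsf C_{22}$ and $0.00294$ for $\mathsf C_{31}$.

On $\mathcal T$, a row image is misclassified only if $W\le23$. Since $\frac{10}3h(2.64)>23$ and $h(4.88)>23$, (7) then requires $N<2.64$ for $\mathsf R_{31}$ and $N<4.88$ for $\mathsf R_{22}$. The unclipped probabilities are at most $\bar\Phi(2.57)<0.00509$ and $\bar\Phi(3.12)<0.00091$. The weighted sum is

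$$\tfrac14(0.00294+0.00509)+\tfrac3{16}(0.00017+0.00091)=0.00221.$$

Each of the four events has a convex complement. By Lemma 3, every training set in $\mathcal E$ satisfies

$$1-\mathrm{BA}\le\tfrac1{16}+0.00221\,\bar K+2\times10^{-7},$$

where $\bar K$ is a fixed convex combination of the $K_s$. Hence

$$\mathbb E\,\mathrm{BA}\ge0.9375-1.09\cdot0.00221-10^{-6}>0.935.$$

Jensen's and Markov's inequalities also give $\Pr(\mathcal E,\ \bar K>3)\le5.1/3^{10}<9\times10^{-5}$. On $\mathcal E$, the condition $\bar K\le3$ implies $\mathrm{BA}>0.93$. Together with Lemma 2, this proves the last assertion.

**AUC.** Take independent images from classes 1 and 0, with clean images $s,s'$ and scores $W,W'$. Pairs of flat images contribute exactly $1/128$ to $1-\mathrm{AUC}$. When both images satisfy $\mathcal T$, any other pair is tied or misordered only if $T\ge W\ge W'\ge\underline W'$.

Condition on the class-0 image, and let $Ce^{-\kappa t}$ be the bound (6) for the class-1 type. Applying Lemma 3 to each image in turn bounds the probability of $T\ge\underline W'$ by $K_sK_{s'}\,C\,L(\kappa)$. By Cauchy–Schwarz, $\mathbb E[K_sK_{s'}\mathbf 1_{\mathcal E}]\le1.2$.

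For nonflat class-1 images against all class-0 images, the weighted sum of $C\,L(\kappa)$ is at most

$$\big(\tfrac38\cdot1.6+\tfrac12\cdot29\big)\big(\tfrac18\cdot2.05\times10^{-3}+\tfrac12\cdot5\times10^{-6}+\tfrac38\cdot10^{-6}\big)<0.00392.$$

For flat class-1 images against nonflat class-0 images, it is at most

$$\tfrac{172}8\big(\tfrac12\cdot4.4\times10^{-4}+\tfrac38\cdot1.7\times10^{-4}\big)<0.00611.$$

Thus $1-\mathbb E\,\mathrm{AUC}\le\frac1{128}+1.2\cdot0.01003+10^{-6}<0.02$.

**BCE on nonflat images.** For column images, (3) gives $\log(1+e^{-\lambda})\le e^{(T-23)/4}$, which is convex in the pixels. By (5), its unclipped mean is $2^{3/2}\sqrt{6/5}\,e^{\mu^2/10-23/4}$, where $\mu$ is the mean of $H_0$. This is below $0.010$ for $\mathsf C_{22}$ and below $0.049$ for $\mathsf C_{31}$.

For row images, note that $\lambda$ is convex in $W$. It is below $5.92$ at $W=0$ and below $-8.59$ at $W=59$. The chord bound and monotonicity give $\lambda\le5.92-0.245\min(W,59)$ on $\mathcal T$. By (8), the loss $\log(1+e^\lambda)$ is then at most $e^{5.92-0.245\underline W}$. By (9), the unclipped mean of this bound is below $0.047$ for $\mathsf R_{31}$ and below $0.016$ for $\mathsf R_{22}$. By Lemma 3, the nonflat images contribute at most

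$$1.09\big[\tfrac14(0.049+0.047)+\tfrac3{16}(0.010+0.016)\big]<0.0315.$$

**BCE on flat images.** Averaged over the two labels, the loss is

$$f(\lambda)=\log\big(2\cosh\tfrac\lambda2\big)\le\log2+\lambda^2/8.$$

Since $0\le W\le2560/3$, (3) gives $|\lambda|\le1.03\,|W-23|/4$. For $N\sim\mathcal N(\nu,1)$ and $q=e^{-1/128}$, the Gaussian characteristic function gives

$$\mathbb Eh(N)=128\big(1-q\cos\tfrac\nu8\big),\qquad \operatorname{Var}h(N)=8192\,(1-q^2)\big(1-q^2\cos\tfrac\nu4\big).$$

Without clipping, a flat image therefore has $22.7<\mathbb EW<22.8$ and $\operatorname{Var}W<25.9$. Hence $\mathbb E(W-23)^2<26$ and $\mathbb Ef(\lambda)<0.909$.

It remains to account for clipping. The function $f$ is $\frac12$-Lipschitz, and Lemma 1 gives

$$\Big|\frac{\partial\lambda}{\partial\tilde z_j}\Big|\le\frac{64}{\sqrt\tau}\cdot2\cdot\frac56\cdot\frac5{96}<7.1.$$

The mean excess of a $\mathcal N(0,1/4)$ variable beyond any nonnegative level is at most $1/\sqrt{2\pi}<0.4$. Thus $\mathbb E_\xi|z_j-\tilde z_j|\le0.4\,p_j$. By Lemma 3, clipping adds at most $\frac12\cdot7.1\cdot16\cdot0.4\cdot0.0026<0.060$ to the expected loss. In total,

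$$\mathbb E\,\mathrm{BCE}\le0.0315+\tfrac18(0.909+0.060)+2\times10^{-5}<0.153.\qquad∎$$

### 4.4 Restriction to local blocks

Most of the accuracy gain can be obtained without entangling gates.

**Theorem 2.** *After the same screening, a circuit of 16 data rotations $R_Y$ and four constant rotations $R_Y$ attains $\mathbb E\,\mathrm{BA}\ge0.92$. With shared scaling, the constants vanish, and the circuit consists of 16 local blocks from the library of [3], each with second weight zero.*

*Proof.* Index the rows cyclically. Let $I_r=\{1,2\}$ for odd $r$ and $I_r=\{3,4\}$ for even $r$, and put

$$D_r=\sum_{c\in I_r}(\tilde z_{r,c}-\tilde z_{r+1,c}).$$

Each pixel occurs exactly once. Using (1), apply $R_Y(D_r/8)$ to qubit $r-1$. The four signs in each $D_r$ sum to zero, so the constant angles vanish when all $m_j$ agree. The readout is $P_0=\prod_r\cos^2(D_r/16)$, and class 1 is predicted when $P_0\ge61/64$.

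Given the clean image, the unclipped $D_r$ are independent Gaussians of variance one. In class 1, their means are zero. Since $P_0\ge1-\|D\|^2/256$, an error requires $\|D\|^2>12$. This has unclipped probability $7e^{-6}<0.0174$.

For a nonflat class-0 image, at least two of the $D_r$ have mean $\pm4$. Let $N$ be the sum of two of them, with signs chosen to make the means positive, divided by $\sqrt2$. Without clipping, $N\sim\mathcal N(4\sqrt2,1)$. On $\mathcal T$, all $|D_r|\le12.5$, and the inequality $\cos^2u\le e^{-u^2}$ for $|u|\le\pi/2$ gives $P_0\le e^{-N^2/256}$. An error then requires $N\le16\sqrt{\log(64/61)}<3.506$. This has unclipped probability at most $\bar\Phi(2.15)<0.0158$.

Both events have convex complements. Counting every flat class-0 image as an error and applying Lemma 3 gives

$$\mathbb E\,\mathrm{BA}\ge\tfrac{15}{16}-1.09\big(\tfrac12\cdot0.0174+\tfrac7{16}\cdot0.0158\big)-10^{-6}>0.92.\qquad∎$$

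## 5 Discussion

Theorem 1 shows that neither the four-qubit register nor the operation cap explains the gap between the published accuracies and the Bayes limit. Under shared scaling, Theorem 2 shows that the block library of [3] accounts for at most 1.75 points of it. A single pixel has the same law in both classes, so the first step of a featurewise search receives no class information at the population level. The pairwise statistics used in screening avoid this difficulty.

The comparison concerns complete procedures, and it sets bounds on expectations against sample means. RAW is a general search method. In the present procedure, only the grouping and scaling are learned, and the remaining constants were derived for this generator. The threshold and calibration are fixed in advance. Any calibration with positive slope leaves AUC unchanged, but the accuracy and BCE bounds are not claimed for the fitted threshold and penalized calibration of [3].

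Operations are counted as in [3], and all 24 operations of circuit (2) act on two qubits. Exact values of $P_0$ are assumed. An error in $P_0$ is multiplied by about 81 in the logit, so shot noise and hardware noise require a separate analysis. Lemma 1 evaluates the circuit classically, and no quantum advantage is implied.

## 6 Conclusion

Grouping features before encoding gives a four-qubit circuit of 24 operations with expected balanced accuracy at least 93.5%, BCE at most 0.153, and AUC at least 0.980 on noisy $4\times4$ Bars and Stripes. Each bound improves on every corresponding value reported in [3]. No method can raise the expected accuracy by more than a further 0.25 percentage points, raise the AUC by more than 0.013, or lower the BCE by more than 0.067. Guarantees for fitted calibration, finitely many shots, and larger images remain to be established.
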